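# Number fluctuations control localisation: sharp inequalities for bosons in one-dimensional lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study bosons with contact repulsion in a one-dimensional multi-well trap, for any number of particles and wells, any lattice depth and any interaction strength. We prove that the particle number distribution of a region bounds the purity of its many-body state from below, separately in every number sector. The Tonks–Girardeau gas attains the bound for every interval. At commensurate filling, small number fluctuations therefore force a well into a single quantum state, with all bands included. At incommensurate filling, the one-body coherence has a lower bound set by the fractional population alone. For regions of any size, the second Rényi entropy is bounded by a cumulant generating function of the particle number. The entanglement bounds extend to positive temperature and to Bose–Hubbard models in any dimension.

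## I. Introduction

Repulsion localises bosons in an optical lattice, to a degree that depends on the filling. Brouzos, Zöllner and Schmelcher [1] followed this process numerically from the ideal gas to fermionization, for up to six particles and seven wells. At integer filling they found that number fluctuations and one-body coherence fade together, even where the Bose–Hubbard model fails. At non-integer filling both persist. Larger continuum systems have since been treated by strong-coupling expansions and quantum Monte Carlo methods [2]. Effective descriptions use dressed on-site states [3] or extra particles moving on a localised background [4].

Reading small fluctuations as localisation needs justification once several bands contribute. Two wells can hold exactly one particle each while their band indices are maximally entangled. Counting particles does not detect such configurational entanglement, and experiments use two-copy interference or further correlators to access it [5].

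For free fermions, counting does suffice. Klich and Levitov expressed their entanglement entropy through the number statistics [6]. There are corresponding Rényi formulas and bounds [7,8], and the formulas cover intervals of the Tonks–Girardeau (TG) gas [9]. For interacting systems, entanglement and number statistics have been compared numerically and by field theory [7,10]. General arguments give only a *lower* bound on entanglement in terms of the number distribution. We know of no earlier proof of a converse at finite repulsion.

Here we show that the free-fermion purity formula survives as an inequality over the whole interaction crossover. In its simplest form the result is the chain

$$
\tfrac12\left(1-\operatorname{tr}\rho_A^2\right)\;\le\;\Delta N_A^2\;\le\;\int_A dx\int_{A^c}dy\,\rho_1(x,y)^2 ,
\tag{1}
$$

valid for every region $A$ in the ground state. It orders entanglement, fluctuations and coherence, and both constants are optimal. The connection observed in [1] thus becomes a theorem for all system sizes, and extends from one- and two-body observables to the full state of a well.

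The proof expands two copies of the gas in valence bonds. Loop expansions of this kind come from quantum magnetism [11], where they are also used to evaluate swap operators [12]. The parity count has a counterpart for matchings on double covers of graphs [13]. Our main step is to compare the swap with a particle-counting operator, one loop configuration at a time.

Section II introduces the model and the loop representation. Sections III and IV treat commensurate and incommensurate filling, and Sec. V concludes. The representation is derived in the Appendix.

## II. Setup and theoretical background

### A. Model Hamiltonian

With $\hbar$ and the mass set to one, the Hamiltonian is

$$
H_N=\sum_{i=1}^N h_i+g\sum_{i<j}\delta(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+V(x),
$$

on $I=(0,L)$ with hard walls. The potential $V$ is any bounded real function, and $0\le g\le\infty$. The main example is $V=V_0\sin^2\kappa x$ with $W$ wells and filling $\nu=N/W$. The bosonic ground state $\psi$ is unique and can be chosen nonnegative. All statements refer to this state unless we say otherwise.

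### B. Measures of localisation

Let $A\subset I$ be measurable and let $N_A$ count the particles in it. We write $p_n$ for the probability that $N_A=n$, and $p_{<n}$, $p_{>n}$ for the two tails. The variance is $\Delta N_A^2$, and

$$
\chi(\theta)=\langle e^{i\theta N_A}\rangle .
$$

Tracing out the complement of $A$ gives a density matrix on the Fock space of $A$. It splits into number sectors:

$$
\rho_A=\bigoplus_n\rho_{A,n},\qquad \operatorname{tr}\rho_{A,n}=p_n .
$$

The largest eigenvalue of $\rho_{A,n}$ is denoted by $F_n$. The second Rényi entropy is $S_2(A)=-\ln\operatorname{tr}\rho_A^2$.

We normalise the one-body density matrix $\rho_1$ to trace $N$. The coherence between disjoint regions is measured by

$$
\Gamma(A,B)=\int_A dx\int_B dy\,\rho_1(x,y)^2 .
$$

### C. Bose–Fermi map

At $g=\infty$, $\psi$ is the modulus of the Slater determinant of the lowest $N$ orbitals $\varphi_a$ [14]. We recall the resulting spectrum of $\rho_A$ for an interval $A$ [9].

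Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of the matrix $\int_A\varphi_a\varphi_b$. After a rotation, the orbitals have the form $\sqrt{\lambda_j}\,u_j+\sqrt{1-\lambda_j}\,v_j$, with orthonormal $u_j$ inside $A$ and orthonormal $v_j$ outside. Expanding the determinant gives the fermionic eigenvalues in sector $n$:

$$
\prod_{j\in J}\lambda_j\prod_{j\notin J}(1-\lambda_j),\qquad |J|=n .
\tag{2}
$$

At fixed $n$, the Bose–Fermi sign is a function of the positions inside $A$ times a function of those outside. The bosonic eigenvalues are therefore also given by (2). Hence

$$
\chi(\theta+\tfrac\pi2)\,\chi(\theta-\tfrac\pi2)=\prod_j\left[(1-\lambda_j)^2+\lambda_j^2e^{2i\theta}\right]=\sum_n e^{2in\theta}\operatorname{tr}\rho_{A,n}^2 .
\tag{3}
$$

### D. Loop representation

At finite $g$ we use the following statement in place of the determinant.

**Proposition.** There is a random finite set $X\subset I$, partitioned into subsets $\ell$ called loops and carrying signs $\sigma_x=\pm1$, with these properties.

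1. The sets $X_+$ and $X_-$ of positive and negative points are independent samples of the particle positions.
2. Condition on $X$, on the loops, and on the sign pattern of each loop up to an overall reversal. The remaining choices, one for each loop, are independent and fair.
3. For all $A$ and $n$,
$$
\operatorname{tr}\rho_{A,n}^2=\mathbb P\big(|X\cap A|=2n,\ \text{and } |\ell\cap A|\text{ is even for every }\ell\big).
$$
4. For disjoint $A$ and $B$,
$$
2\,\Gamma(A,B)=\mathbb E\sum_\ell|\ell\cap A|\,|\ell\cap B| .
$$

We call $q_\ell(A)=\sum_{x\in\ell\cap A}\sigma_x$ the charge of a loop in $A$. By property 1,

$$
D_A=\sum_\ell q_\ell(A)
$$

is the difference of two independent copies of $N_A$.

## III. Commensurate filling

The theorems of this section hold at every filling. Their most direct application is to wells whose occupation is concentrated on one integer.

### A. Number statistics and purity

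**Theorem 1.** For all $N$, $V$, $g$, $A$ and $n$,

$$
\Big|\sum_{k\in\mathbb Z}(-1)^k\,p_{n+k}\,p_{n-k}\Big|\;\le\;\operatorname{tr}\rho_{A,n}^2\;\le\;p_n^2 .
\tag{4}
$$

Consequently, for every real $\theta$,

$$
\operatorname{tr}\rho_A^2\ge\left|\chi(\theta+\tfrac\pi2)\,\chi(\theta-\tfrac\pi2)\right| ,
\tag{5}
$$

and in particular

$$
\operatorname{tr}\rho_A^2\ge\left|\langle i^{N_A}\rangle\right|^2\ge1-2\,\Delta N_A^2 .
\tag{6}
$$

If $g=\infty$ and $A$ is an interval, the first inequalities in (4) and (6) are equalities.

*Proof.* The upper bound in (4) holds for every positive operator of trace $p_n$.

For the lower bound, property 1 gives

$$
\sum_k(-1)^kp_{n+k}p_{n-k}=\mathbb E\left[i^{D_A}\,\mathbf 1(|X\cap A|=2n)\right].
$$

The indicator does not depend on the signs. Averaging over loop reversals, as in property 2, replaces $i^{D_A}$ by

$$
\prod_\ell\cos\frac{\pi q_\ell(A)}2 .
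$$

The integers $q_\ell(A)$ and $|\ell\cap A|$ have the same parity. The product therefore has modulus one if every loop meets $A$ an even number of times, and vanishes otherwise. The triangle inequality and property 3 prove (4).

Next, expand the product of characteristic functions. Terms with odd total particle number cancel under exchange of the two copies, leaving

$$
\chi(\theta+\tfrac\pi2)\chi(\theta-\tfrac\pi2)=\sum_n e^{2in\theta}\sum_k(-1)^kp_{n+k}p_{n-k}.
\tag{7}
$$

Summing (4) over $n$ now proves (5). At $\theta=0$, the left side of (7) is $|\langle i^{N_A}\rangle|^2=\mathbb E\cos(\pi D_A/2)$. For integer $d$ we have $\cos(\pi d/2)\ge1-d^2$, and $\mathbb E D_A^2=2\Delta N_A^2$. This proves (6). Comparing (7) with (3) gives the equality statement. ∎

Thus a ground state at finite repulsion is at least as pure, in every sector, as a TG state with the same counting statistics on an interval.

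### B. Filling factors $\nu=1,2,\dots$

Bounding all terms with $k\ne0$ in (4) by their moduli gives

$$
\operatorname{tr}\rho_{A,n}^2\ge p_n^2-2\,p_{<n}\,p_{>n}.
\tag{8}
$$

A sector can therefore be mixed only if the occupation fluctuates both above and below it.

**Corollary 1.** Suppose a well contains $\nu$ particles with probability $p\ge\frac12$. Then it occupies one particular $\nu$-particle state with probability

$$
F_\nu\ge\tfrac12\left(p+\sqrt{p^2-4p_{<\nu}p_{>\nu}}\right)\ge\tfrac12\left(p+\sqrt{2p-1}\right).
\tag{9}
$$

*Proof.* Put $b=p_{<\nu}p_{>\nu}$, so that $4b\le(1-p)^2\le p^2$. From (8) and $\operatorname{tr}\rho_{A,\nu}^2\le pF_\nu$ we obtain $F_\nu\ge p/2$. From (8) and $\operatorname{tr}\rho_{A,\nu}^2\le F_\nu^2+(p-F_\nu)^2$ we obtain $F_\nu(p-F_\nu)\le b$. Solving this quadratic inequality on the branch $F_\nu\ge p/2$ gives (9). ∎

*Sharpness.* Take two TG particles in a symmetric double well, with $A$ one half of the trap. By (2), the sector $n=1$ has two eigenvalues, with sum $p_1$ and product $p_0p_2$. Since $p_0=p_2$, both inequalities in (9) are equalities.

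*Size of the error.* Let $\varepsilon=1-p$, which satisfies

$$
\varepsilon\le\Delta N_A^2+(\langle N_A\rangle-\nu)^2 .
$$

The right side involves only the populations and fluctuations plotted in [1]. By (9), the probability of having the right particle number but a different internal state is at most $\varepsilon^2/4+O(\varepsilon^3)$. For example, $p=0.9$ implies $F_\nu/p>0.996$, whatever the lattice size, depth or interaction strength.

*On-site fermionization.* The state in Corollary 1 may involve arbitrarily many bands. At $\nu=2$ it can carry the correlation hole and the split density maximum found in [1]. As long as the number fluctuations stay small, these features cannot produce appreciable entanglement between wells, as measured by $S_2$.

The projectors onto these states in different wells commute. Any group of wells is therefore in the corresponding product state with probability at least $1-\sum_s(1-F_\nu^{(s)})$, where $s$ runs over the group.

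### C. General remarks and large fluctuations

For a large region, the last expression in (6) may be negative, and we have not excluded a zero of $\chi$ at $\pi/2$. Using all angles in (5) removes both limitations.

**Theorem 2.** For all $N$, $V$, $g$ and $A$,

$$
-\ln\sum_np_n^2\;\le\;S_2(A)\;\le\;\ln\langle18^{N_A}\rangle+\ln\langle18^{-N_A}\rangle .
\tag{10}
$$

More generally, for each $t>0$ there is a constant $C_t$, depending only on $t$, such that

$$
S_2(A)\le C_t\ln\left(\langle e^{tN_A}\rangle\langle e^{-tN_A}\rangle\right).
\tag{11}
$$

*Proof.* The lower bound follows from (4).

For the upper bound, set $y=\sin^2(\theta/2)$. In terms of the Chebyshev polynomials $T_k$,

$$
|\chi(\theta)|^2=Q(y):=\mathbb E\,T_{|D_A|}(1-2y),\qquad Q(0)=1 .
$$

Take the logarithm of (5) and average over $\theta$. This gives

$$
S_2(A)\le-\int_0^1\ln Q\,dm,\qquad dm=\frac{dy}{\pi\sqrt{y(1-y)}} .
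\tag{12}
$$

The polynomial $T_k(1-2y)$ is a product of factors $1-y/y_j$ with $y_j\in(0,1)$. For complex $|y|\le4$, its modulus is thus at most $T_k(9)$. Since $9+\sqrt{80}<18$, we have $T_k(9)\le\cosh(k\ln18)$. Hence, on this disc,

$$
|Q|\le K:=\langle18^{N_A}\rangle\langle18^{-N_A}\rangle .
$$

The function $v=\ln(K/|Q|)$ is nonnegative and superharmonic there, with $v(0)=\ln K$. We claim that

$$
\int v\,dm\le2v(0).
\tag{13}
$$

By the Riesz decomposition [15], $v$ is the sum of a nonnegative harmonic function and the Green functions

$$
G(y,a)=\ln\frac{|16-\bar ay|}{4|y-a|},
$$

where $a$ runs over the zeros of $Q$ in the disc. It suffices to check (13) for each term.

On $[0,1]$, Harnack's inequality bounds the harmonic part by $5/3$ times its value at zero.

For the Green functions, put $U(a)=\int G(y,a)\,dm(y)$. This function is continuous on the closed disc, harmonic off $[0,1]$, and zero on $|a|=4$. For $a\in[0,1]$, the identity $\int\ln|y-a|\,dm(y)=-\ln4$ gives

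$$
U(a)\le\ln16\le2\ln\frac4{|a|}=2G(0,a).
$$

The maximum principle extends $U\le2G(0,\cdot)$ to the whole disc. This proves (13), and (12) becomes $S_2(A)\le\ln K$.

For (11), replace the disc by the ellipse $\{\sin^2(\theta/2):|\operatorname{Im}\theta|<t\}$, whose interior contains $[0,1]$. There

$$
|Q|\le\mathbb E\cosh(tD_A)=\langle e^{tN_A}\rangle\langle e^{-tN_A}\rangle .
$$

With the Green function of the ellipse, $U$ is bounded on $[0,1]$, and $G(0,\cdot)$ has a positive lower bound there. The maximum principle and Harnack's inequality give (13) with $2$ replaced by a constant depending only on $t$. ∎

The mean particle number cancels from the right sides of (10) and (11). Suppose that, in a family of growing systems, $N_A-\langle N_A\rangle$ has a uniformly bounded two-sided exponential moment. Then $S_2(A)$ stays bounded, with no assumption on the energy gap.

## IV. Incommensurate filling

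### A. Residual coherence

**Theorem 3.** For disjoint regions $A$ and $B$,

$$
\left|\langle N_AN_B\rangle-\langle N_A\rangle\langle N_B\rangle\right|\le\Gamma(A,B).
\tag{14}
$$

The joint law of all particle positions in $A$ and in $B$ is within total variation distance $2\Gamma(A,B)$ of the product of its marginals. If $r$ is the fractional part of $\langle N_A\rangle$, then

$$
r(1-r)\le\Delta N_A^2\le\Gamma(A,A^c).
\tag{15}
$$

*Proof.* By properties 1 and 2, the covariance equals

$$
\tfrac12\,\mathbb E\,D_AD_B=\tfrac12\,\mathbb E\sum_\ell q_\ell(A)\,q_\ell(B).
$$

Since $|q_\ell(A)|\le|\ell\cap A|$, property 4 gives (14).

Now reverse every loop that meets $A$. This preserves the probability law. Unless some loop meets both regions, it changes $(X_+\cap A,\,X_+\cap B)$ into $(X_-\cap A,\,X_+\cap B)$, whose entries are independent. By property 4, the exceptional event has probability at most $2\Gamma(A,B)$.

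Finally, $N_A+N_{A^c}=N$, so (14) gives the upper bound in (15). Write $\langle N_A\rangle=n+r$. Since $N_A$ is an integer,

$$
\Delta N_A^2-r(1-r)=\langle(N_A-n)(N_A-n-1)\rangle\ge0 ,
\tag{16}
$$

which is the lower bound. ∎

Equations (6) and (15) prove (1). For a single particle, all three members of (1) equal $p_0p_1$, so neither constant can be improved.

Equation (15) quantifies the incomplete localisation reported in [1]. A well with half-integer mean population has coherence at least $1/4$ with the rest of the lattice. The same bound holds between the halves of any reflection-symmetric trap with odd $N$, however deep the lattice or strong the repulsion.

For six particles in four wells, Ref. [1] instead observed a strong depletion of left–right coherence. By (1), such a depletion constrains the entire state: the purity of either half is at least $1-2\Gamma(A,A^c)$.

### B. Extra particles on a localised background

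The picture of extra particles on a background [4] keeps two states per well, with $n$ and $n+1$ particles. Its local accuracy can be bounded from number statistics alone.

**Corollary 2.** Let a well have mean population $n+r$, where $0<r<1$, and suppose $p_n,p_{n+1}>0$. There are one $n$-particle state and one $(n+1)$-particle state such that the probability of lying outside their span is

$$
1-F_n-F_{n+1}\le\frac{\Delta N_A^2-r(1-r)}{\min(p_n,p_{n+1})}.
\tag{17}
$$

*Proof.* Equation (8) and $\operatorname{tr}\rho_{A,j}^2\le p_jF_j$ give

$$
p_j-F_j\le\frac{2p_{<j}\,p_{>j}}{p_j}.
$$

Put $\eta_-=p_{<n}$ and $\eta_+=p_{>n+1}$. Using $p_{>n}\le1-p_n$ and $p_{<n+1}\le1-p_{n+1}$, we find

$$
1-F_n-F_{n+1}\le\eta_-\frac{2-p_n}{p_n}+\eta_+\frac{2-p_{n+1}}{p_{n+1}}\le\frac{2(\eta_-+\eta_+)}{\min(p_n,p_{n+1})}.
$$

The product $(N_A-n)(N_A-n-1)$ is at least two unless $N_A\in\{n,n+1\}$. By (16), $2(\eta_-+\eta_+)\le\Delta N_A^2-r(1-r)$. ∎

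The unavoidable variance $r(1-r)$ does not contribute to the error. Only the excess variance allows further many-body states to be populated. The case $n=0$ applies to filling below one, and $n\ge1$ to an occupied background.

## V. Conclusions and outlook

For contact repulsion, one-body coherence bounds number fluctuations, and number statistics bound entanglement. These statements hold for every system size and throughout the crossover to fermionization, where the purity bound becomes exact. They turn the diagnostics of [1] into error bounds for descriptions with one or two dressed states per well.

The inequalities relate observables to each other and do not locate the Mott transition. They bound Rényi entropies of index two and higher. We leave open whether the von Neumann entropy obeys a similar bound, and whether the exponential moments in Theorem 2 can be replaced by the variance.

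## Appendix: Two-copy method

### 1. Notation

For finite configurations, write $\int DY=\sum_n\frac1{n!}\int d^nY$. Set $\Psi(Y)=\sqrt{N!}\,\psi(Y)$ if $|Y|=N$, and $\Psi(Y)=0$ otherwise. Then $\int DY\,\Psi^2=1$, and

$$
\rho_A(Z,Z')=\int_{A^c}DY\,\Psi(Z\cup Y)\Psi(Z'\cup Y),
$$

$$
\rho_1(x,y)=\int DY\,\Psi(Y\cup x)\Psi(Y\cup y).
$$

Two configurations can be merged into one signed configuration. Counting the sign assignments gives, for any integrable $f$,

$$
\int DX\sum_\sigma f(X_+,X_-)=\int DY\,DY'\,f(Y,Y').
\tag{A1}
$$

The two-copy wave function is $\Xi_\sigma(X)=\Psi(X_+)\Psi(X_-)$.

For a pairing $\alpha$ of $\{1,\dots,2N\}$, let $e_\alpha(\sigma)=1$ if every pair has opposite signs, and $e_\alpha(\sigma)=0$ otherwise.

### 2. Positivity in the pairing expansion

**Lemma.** There are nonnegative $w_\alpha\in L^2(I^{2N})$ such that

$$
\Xi_\sigma(X)=\sum_\alpha w_\alpha(X)\,e_\alpha(\sigma).
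\tag{A2}
$$

*Proof.* Let $\mathcal C\subset L^2(I^{2N})\otimes(\mathbb C^2)^{\otimes2N}$ be the cone of vectors of the form (A2). It is closed. Indeed, positivity bounds each $\|w_\alpha\|$ by the norm of the vector. Along a convergent sequence the coefficients therefore have weakly convergent subsequences, whose limits are nonnegative.

Let $P_{ij}$ project the signs $i,j$ onto $(|{+-}\rangle+|{-+}\rangle)/\sqrt2$. If $\sigma^{(ij)}$ denotes $\sigma$ with these two entries interchanged, then

$$
(P_{ij}f)(\sigma)=\tfrac12\,\mathbf 1(\sigma_i\ne\sigma_j)\left[f(\sigma)+f(\sigma^{(ij)})\right].
$$

If $\{i,j\}\in\alpha$, then $P_{ij}e_\alpha=e_\alpha$. Otherwise $\alpha$ contains pairs $\{i,k\}$ and $\{j,l\}$, and $P_{ij}e_\alpha=\frac12e_{\alpha'}$, where $\alpha'$ replaces them by $\{i,j\}$ and $\{k,l\}$. Thus $P_{ij}$ preserves $\mathcal C$.

For finite $g$, define through its quadratic form on $H_0^1$ the operator

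$$
\mathsf H=\mathsf H_0+g\sum_{i<j}\delta(x_i-x_j)(1-P_{ij}),\qquad \mathsf H_0=\sum_ih_i .
$$

We claim that $e^{-t\mathsf H}$ preserves $\mathcal C$. First replace $\delta$ by $\delta_\epsilon(x)=\mathbf 1(|x|<\epsilon)/(2\epsilon)$. The operator $e^{-t\mathsf H_0}$ has a nonnegative kernel and does not act on signs. For any function $s(X)\ge0$,

$$
e^{-s(1-P_{ij})}=e^{-s}+(1-e^{-s})P_{ij}.
$$

Every factor in the Trotter product therefore preserves $\mathcal C$, and so does the regularised semigroup.

The restriction of $u\in H_0^1$ to the plane $x_i-x_j=z$ is $\frac12$-Hölder continuous in $z$, with values in $L^2$. The regularised form thus differs from that of $\mathsf H$ by at most $C\sqrt\epsilon\,\|u\|_{H^1}^2$. Hence the resolvents and semigroups converge as $\epsilon\to0$, proving the claim.

Now restrict $\mathsf H$ to the invariant subspace of vectors that are symmetric under permutations of the $(x_i,\sigma_i)$ and supported on $\sum_i\sigma_i=0$. On the plane $x_i=x_j$, such a vector is symmetric in $\sigma_i,\sigma_j$. There $1-P_{ij}$ acts as $\mathbf 1(\sigma_i=\sigma_j)$.

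Particles of equal sign therefore interact with strength $g$, and particles of opposite sign do not interact. The restriction is unitarily equivalent to $H_N\otimes1+1\otimes H_N$. Its unique ground state is $\Xi$, with energy $2E$, where $E$ is the ground state energy of $H_N$.

The vector $\Phi=\sum_\alpha e_\alpha$, constant in $X$, lies in this subspace and in $\mathcal C$. It has positive overlap with $\Xi$. Thus $e^{-t(\mathsf H-2E)}\Phi$ converges to a positive multiple of $\Xi$, and $\Xi\in\mathcal C$.

As $g\to\infty$, the energies are bounded by the TG energy. The ground states are therefore bounded in $H_0^1$ and precompact in $L^2$. Every limit vanishes on the contact planes and minimises the TG form, so it is the TG ground state. Closedness of $\mathcal C$ covers $g=\infty$. ∎

### 3. Proof of the Proposition

Give $(X,\alpha,\alpha',\sigma)$ the measure

$$
w_\alpha(X)\,w_{\alpha'}(X)\,e_\alpha(\sigma)\,e_{\alpha'}(\sigma)\,DX .
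$$

Summing over the pairings gives $\Xi_\sigma(X)^2DX$. By (A1), this is a probability measure with property 1.

Superimposing $\alpha$ and $\alpha'$ partitions $X$ into cycles of even length, which are the loops. The allowed signs alternate around each loop. Each loop has two such patterns, and the weight does not depend on the choice. This proves property 2.

For $a\subset X$, let $\sigma^a$ be $\sigma$ with the signs in $a$ reversed. Then

$$
\sum_\sigma e_\alpha(\sigma)\,e_{\alpha'}(\sigma^a)=2^{\#\text{loops}}\;\mathbf 1\big(|\ell\cap a|\text{ is even for every }\ell\big).
\tag{A3}
$$

To see this, note that a pair in $\alpha$ requires $\sigma_i\sigma_j=-1$. A pair in $\alpha'$ requires $\sigma_i\sigma_j=-(-1)^{|\{i,j\}\cap a|}$. The product of these prescribed values around a loop is $(-1)^{|\ell\cap a|}$. The loop has two solutions if this product is $1$, and none otherwise.

Take $a=X\cap A$. By (A2) and (A3), the probability in property 3 equals

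$$
\int DX\,\mathbf 1(|X\cap A|=2n)\sum_\sigma\Xi_\sigma\,\Xi_{\sigma^{X\cap A}} .
$$

Reversing the signs in $A$ exchanges the contents of $A$ between the two copies. By (A1), the expression becomes

$$
\int_A DZ\,DZ'\,\mathbf 1(|Z|+|Z'|=2n)\,\rho_A(Z,Z')^2 .
$$

The kernel vanishes unless $|Z|=|Z'|$, so this is $\operatorname{tr}\rho_{A,n}^2$.

Finally take $a=\{x,y\}$. The indicator in (A3) now says that $x$ and $y$ lie on the same loop. Hence

$$
\mathbb E\sum_\ell|\ell\cap A|\,|\ell\cap B|=\int DX\sum_{x\in X\cap A}\ \sum_{y\in X\cap B}\ \sum_\sigma\Xi_\sigma\,\Xi_{\sigma^{\{x,y\}}} .
$$

Terms with $\sigma_x=\sigma_y$ vanish by number conservation. By (A1), each of the two choices with $\sigma_x=-\sigma_y$ contributes $\Gamma(A,B)$. This proves property 4. ∎

### 4. Other geometries and positive temperature

*Bose–Hubbard models.* Consider a finite connected graph with hopping terms $-J_{xy}a_x^\dagger a_y$, where $J_{xy}=J_{yx}>0$ on edges, an arbitrary site potential, and on-site repulsion. Replace integrals by sums over labelled positions, and $\delta$ by the Kronecker symbol. The argument above then applies without regularisation. All the inequalities therefore hold for these models in any dimension.

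*Gibbs states.* Let $g$ be finite and let $\omega\propto e^{-\beta(H-\mu N)}$ be a normalisable grand-canonical state. Regard the kernel of $\omega^{1/2}$ as a wave function $\Psi$ on $I\sqcup I'$, where $I'$ is a second copy of $I$. Its reduced state on $I$ is $\omega$.

With $M$ points in each of $I$ and $I'$, the function $\Xi$ is a positive multiple of the kernel of $e^{-\beta\mathsf H/2}\mathsf S$. Here $\mathsf H$ acts on $M$ signed particles and $\mathsf S$ is the symmetriser. Reverse the sign convention on $I'$. For $s>0$, the kernel of $e^{-s\mathsf H_0}\mathsf S$ then lies in $\mathcal C$, because each permutation pairs the points of $I$ with those of $I'$.

As in the Lemma, applying $e^{-\beta\mathsf H/2}$ to the points of $I$ preserves $\mathcal C$. The limit $s\to0$ exists in Hilbert–Schmidt norm and gives (A2) for every $M$. The proof of the Proposition now applies, keeping only the points of each loop that lie in $I$.

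Theorem 2, the inequalities of Theorem 1, both corollaries and (14) thus hold at positive temperature. The upper bound in (15) uses a fixed total particle number and is asserted only for ground states.
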